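\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\D}{\Delta}
\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\p}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the triple criterion for simplicial trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Caboara, Faridi and Selinger proved that a connected simplicial
  complex is a tree if and only if no three of its facets satisfy
  their triple condition. We give a short, self-contained proof. One
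  edge exchange in a spanning tree of maximum weight shows that a
  complex without leaves contains a certain kind of path, which we
  call a detour. The triple is then read off from a shortest
  detour. The structure theorem for simplicial cycles follows as a
  by-product.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem
of Caboara, Faridi and Selinger \cite[Theorem~4.6]{CFS}, which
characterizes simplicial trees by a condition on triples of facets.

Simplicial trees were introduced by Faridi~\cite{F1} in the study of
square-free monomial ideals. Their definition asks for a leaf in each
of exponentially many sets of facets. The triple criterion replaces
this by a cubic number of connectivity tests, and so recognizes trees
in polynomial time. Its proof in~\cite{CFS} starts from the fact that
a tree with more than one facet has two leaves \cite[Lemma~4.1]{F3}.
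From this it derives, through a chain of lemmas on strong neighbors
and joints, the structure of the minimal complexes without leaves, and
then translates that structure into triples.

A second route goes through hypergraph theory. Herzog, Hibi, Trung and
Zheng \cite[Theorem~3.2]{HHTZ} showed that forests are the complexes
with no special cycle of length at least three, that is, the totally
balanced or $\beta$-acyclic ones. Their proof puts the incidence
matrix in a canonical form and excludes a submatrix, following
\cite{HKS,L}. One can use instead the nest point theorem of Brouwer
and Kolen~\cite{BK}, for which Brault-Baron~\cite{BB} gave a shorter
proof by induction on a stronger statement. These arguments also
produce good leaves, which ours does not. For the triple criterion,
however, they are only a first step, since a special cycle must still
be converted into a triple.

How much of this does the criterion need? We show that two extremal
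choices are enough. After the definitions in Section~\ref{s:trees}, we
make both choices in Section~\ref{s:detours}: a heaviest spanning tree
yields a detour, and a shortest detour is a ring of facets. In
Section~\ref{s:main} we observe that a ring gives a triple and a
triple gives a detour, which finishes the proof. There is no
induction, no ordering of a matrix, and no analysis of minimal
complexes without leaves. The structure of those complexes comes out
afterwards, in Section~\ref{s:cycles}. Only elementary facts about
graph-theoretic trees are assumed.

\paragraph*{Origin of the ideas.}
Weighting a pair of facets by the size of its intersection is a
classical device. Bernstein and Goodman~\cite{BG} showed that if a
hypergraph has a join tree, then its join trees are the spanning trees
of maximum weight. Our rings are essentially the $\beta$-cycles of
Fagin~\cite{Fa}, who proved their existence equivalent to several
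other notions of cyclicity; they are also the configurations of
\cite[Theorem~3.16]{CFS}. Shortening a cycle along a chord, or along a
run of facets that miss a vertex, is standard; see for instance the
proof of \cite[Lemma~3.1]{N}. The direct verifications in
Lemma~\ref{l:noleaf}, in the first half of
Proposition~\ref{p:triple}, and in the converse part of
Corollary~\ref{c:cycle} have counterparts in~\cite{CFS}. What we have
not found elsewhere is the use of the spanning tree to extract a
detour from a complex without leaves, and the resulting proof of the
criterion.

\section{Facet complexes and trees}\label{s:trees}

We use the terminology of~\cite{CFS}, where a simplicial complex is
identified with its set of facets.

\begin{definition}[Facet complex]
  A \emph{facet complex} $\D$ is a family of subsets of a finite
  vertex set, none of which contains another. Its members are its
  \emph{facets}.
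\end{definition}

\begin{definition}[Path outside $V$]
  Let $V$ be a set of vertices. Facets $H_1,\ldots,H_n$ form a
  \emph{path outside $V$} if $H_i\cap H_{i+1}\not\seq V$ for
  $1\leq i<n$. Two facets are \emph{connected outside $V$} in $\D$ if
  they are the ends of such a path with all terms in $\D$. The complex
  is \emph{connected} if any two facets are connected outside
  $\emptyset$.
\end{definition}

A path outside $V$ is also a path outside every subset of $V$.

\begin{notation}
  We write $H\leq_F G$ for $H\cap F\seq G\cap F$, which is the same as
  $H\cap F\seq G$. In examples, $xyz$ stands for the facet $\{x,y,z\}$.
\end{notation}

\begin{definition}[Leaf, forest, tree]
  A facet $F$ is a \emph{leaf} of $\D$ if $\D=\{F\}$, or if some
  $G\in\D\sm\{F\}$ contains $H\cap F$ for every $H\in\D\sm\{F\}$. We
  call $\D$ a \emph{forest} if each of its nonempty subsets has a
  leaf, and a \emph{tree} if it is a connected forest.
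\end{definition}

\section{Detours and rings}\label{s:detours}

This section contains the two extremal arguments. Both concern paths
that join two intersecting facets without using their intersection.

\begin{definition}[Detour]
  A \emph{detour} of length $n\geq 3$ is a sequence of distinct facets
  $H_1,\ldots,H_n$ such that
  \begin{enumerate}
  \item[(D1)] $H_1,\ldots,H_n$ is a path outside $H_1\cap H_n$;
  \item[(D2)] some vertex of $H_1\cap H_n$ lies in none of the
    \emph{inner} facets $H_2,\ldots,H_{n-1}$.
  \end{enumerate}
\end{definition}

\begin{lemma}[A complex without leaves has a detour]\label{l:detour}
  Every nonempty facet complex $\Gamma$ with no leaf contains a detour.
\end{lemma}

\begin{proof}
  Note that $|\Gamma|\geq 2$. In the complete graph whose nodes are
  the facets of $\Gamma$, give the edge $FG$ the weight $|F\cap G|$,
  and let $T$ be a spanning tree of maximum total weight. Let $H_1$ be
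  a node of degree one in $T$, with neighbor $H_2$. As $H_1$ is not a
  leaf of $\Gamma$, it shares with some other facet $K$ a vertex
  $v\notin H_2$. Walk along $T$ from $H_1$ towards $K$, and stop at
  the first facet after $H_1$ that contains $v$. The resulting
  sequence $H_1,H_2,\ldots,H_n$ has $n\geq 3$ and satisfies (D2).

  Suppose that $H_i\cap H_{i+1}\seq H_1\cap H_n$ for some $i<n$. The
  inclusion is strict, because one of $H_i,H_{i+1}$ is inner and
  misses $v$. Replacing the edge $H_iH_{i+1}$ of $T$ by $H_1H_n$ then
  gives a heavier spanning tree, a contradiction. So (D1) holds too.
\end{proof}

\begin{definition}[Ring]
  A \emph{ring} is a sequence of $n\geq 3$ distinct facets
  $H_1,\ldots,H_n$ such that, with indices read modulo $n$,
  \begin{enumerate}
  \item[(R1)] $H_i\cap H_{i+1}\not\seq H_j$ whenever $j\neq i,i+1$;
  \item[(R2)] $H_i\cap H_j=H_1\cap H_2\cap\cdots\cap H_n$ whenever
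    $j\neq i-1,i,i+1$.
  \end{enumerate}
\end{definition}

\begin{lemma}[A shortest detour is a ring]\label{l:ring}
  If $H_1,\ldots,H_n$ has minimum length among all detours in $\D$,
  then it is a ring.
\end{lemma}

\begin{proof}
  Put $A=H_1\cap H_n$. For $i,j\in\{1,\ldots,n\}$ we have
  \begin{equation}\label{e:chord}
    H_i\cap H_j\seq A\quad\mbox{if } j\geq i+2.
  \end{equation}
  This is trivial for $(i,j)=(1,n)$. If it failed for another pair,
  then $H_1,\ldots,H_i,H_j,\ldots,H_n$ would be a shorter detour.

  For $i=n$, condition (R1) follows from (D2). For $i<n$, the index
  $j$ differs by at least two from $i$ or from $i+1$. So
  $H_i\cap H_{i+1}\seq H_j$ would give $H_i\cap H_{i+1}\seq A$
  by~(\ref{e:chord}), contrary to (D1).

  For (R2), let $y\in H_i\cap H_j$ with $j\neq i-1,i,i+1$ modulo $n$.
  Then $y$ lies in $H_1$ and $H_n$ by~(\ref{e:chord}), and also in an
  inner facet, since $\{i,j\}\neq\{1,n\}$. Suppose that $y\notin H_k$
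  for some $k$. Take the largest $a<k$ and the smallest $b>k$ with
  $y\in H_a$ and $y\in H_b$; then $(a,b)\neq(1,n)$. The path
  $H_a,\ldots,H_b$ is outside $A$, hence outside $H_a\cap H_b$
  by~(\ref{e:chord}), and its inner facets miss $y$. It is therefore a
  shorter detour, a contradiction. So $y$ lies in every $H_k$.
\end{proof}

\begin{example}
  The sequence $xuv$, $xy$, $yzu$, $zuv$ is a detour: it is a path
  outside $uv$ whose inner facets miss $v$. It is not a ring, because
  $u$ lies in the first and third facets but not in the second. The
  last step of the proof replaces it by the detour $xuv$, $xy$, $yzu$,
  which is a ring.
\end{example}

\begin{lemma}[A ring has no leaf]\label{l:noleaf}
  If $H_1,\ldots,H_n$ is a ring, then $\{H_1,\ldots,H_n\}$ has no leaf.
\end{lemma}

\begin{proof}
  If $H_i$ were a leaf, some $H_j\neq H_i$ would contain both
  $H_{i-1}\cap H_i$ and $H_i\cap H_{i+1}$. By (R1) this forces
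  $H_{i-1}=H_j=H_{i+1}$, which is impossible for $n\geq 3$.
\end{proof}

\section{Characterization of trees}\label{s:main}

We now state the condition of \cite[Definition~4.3]{CFS} and compare
it with the existence of a detour.

\begin{definition}[Triple condition]
  For distinct facets $F,G_1,G_2$ of $\D$, put
  \[ \D_F^{G_1,G_2}=\{G_1,G_2\}\cup\{H\in\D\mid H\cap F=G_1\cap G_2\}. \]
  The triple $\p{F,G_1,G_2}$ satisfies the \emph{triple condition} if
  neither $G_1\leq_F G_2$ nor $G_2\leq_F G_1$ holds, and $G_1,G_2$ are
  connected outside $F$ in $\D_F^{G_1,G_2}$.
\end{definition}

\begin{proposition}[Detours and triples]\label{p:triple}
  A facet complex $\D$ contains a detour if and only if some triple of
  its facets satisfies the triple condition.
\end{proposition}

\begin{proof}
  If $\D$ contains a detour, it contains a ring $H_1,\ldots,H_n$ by
  Lemma~\ref{l:ring}. By (R1), $H_2\not\leq_{H_1}H_n$ and
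  $H_n\not\leq_{H_1}H_2$, and $H_2,\ldots,H_n$ is a path outside
  $H_1$. If $2<k<n$, then $n\geq 4$, and (R2) gives
  $H_k\cap H_1=H_2\cap H_n$. The path thus lies in
  $\D_{H_1}^{H_2,H_n}$, and $\p{H_1,H_2,H_n}$ satisfies the triple
  condition.

  Conversely, let $\p{F,G_1,G_2}$ satisfy the triple condition, and
  let $G_1,\ldots,G_2$ be a path outside $F$ in $\D_F^{G_1,G_2}$ with
  no repeated term. Each term has a vertex outside $F$, so none equals
  $F$. We claim that $F,G_1,\ldots,G_2$ is a detour. It is a path
  outside $F\cap G_2$, since $F\cap G_1\not\seq G_2$ and the later
  steps are outside $F$. Since $G_2\not\leq_F G_1$, there is a vertex
  $v\in(F\cap G_2)\sm G_1$. Every inner facet $H$ satisfies
  $H\cap F\seq G_1$, and so misses $v$.
\end{proof}

\begin{theorem}[Main Theorem]\label{t:main}
  A facet complex $\D$ is a forest if and only if none of its triples
  satisfies the triple condition. In particular, a connected facet
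  complex is a tree if and only if it has no such triple.
\end{theorem}

\begin{proof}
  If $\D$ is not a forest, some nonempty subset has no leaf, and so
  $\D$ contains a detour by Lemma~\ref{l:detour}. If $\D$ contains a
  detour, a shortest one has no leaf by Lemmas~\ref{l:ring}
  and~\ref{l:noleaf}, and so $\D$ is not a forest. Now apply
  Proposition~\ref{p:triple}.
\end{proof}

\section{The structure of cycles}\label{s:cycles}

A \emph{cycle} is a nonempty facet complex that has no leaf and is
minimal under inclusion with this property. The description of cycles
in \cite[Theorem~3.16]{CFS}, on which the original proof of
Theorem~\ref{t:main} rests, was not needed above, but it follows from
the same lemmas. In the language of that paper, (R1) says that
consecutive facets are strong neighbors in $\{H_1,\ldots,H_n\}$.

\begin{corollary}[Structure of a cycle]\label{c:cycle}
  A facet complex $\D$ is a cycle if and only if its facets can be
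  listed so as to form a ring.
\end{corollary}

\begin{proof}
  A cycle contains a ring by Lemmas~\ref{l:detour} and~\ref{l:ring}.
  That ring has no leaf by Lemma~\ref{l:noleaf}, so by minimality it
  uses every facet.

  Conversely, let the facets of $\D$ form a ring $H_1,\ldots,H_n$, so
  that $\D$ has no leaf. Given a nonempty proper subset $\Gamma$,
  choose $i$ modulo $n$ with $H_i\in\Gamma$ and $H_{i+1}\notin\Gamma$.
  By (R2), each member of $\Gamma\sm\{H_{i-1},H_i\}$ meets $H_i$ in a
  set that is contained in all facets. Hence $H_i$ is a leaf of
  $\Gamma$: unless $\Gamma=\{H_i\}$, take $G=H_{i-1}$ if this facet is
  in $\Gamma$, and any $G\in\Gamma\sm\{H_i\}$ otherwise.
\end{proof}

\end{document}
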